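\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\eps}{\epsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Tangent Cones of $2$-Calabi Yau Algebras]{An Elementary Proof that Tangent Cones of $2$-Calabi Yau Algebras are Preprojective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocklandt proved that the noncommutative tangent cone of a $2$-Calabi Yau algebra at a semisimple representation is a preprojective algebra. We give a short proof of this theorem in its original generality. The main step is a unitriangular linear map of a truncated path algebra that carries the preprojective ideal onto the ideal generated by any given higher order perturbation of the preprojective relation. The proof treats all quivers at once, and it needs neither the homological properties of preprojective algebras nor $A_\infty$-structures.
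\end{abstract}

\maketitle

\section{Introduction}

Preprojective algebras are the basic source of Calabi Yau algebras of dimension $2$, and among graded path algebras with relations there are no others \cite{graded}. An arbitrary finitely generated algebra $A$ can be compared with a graded one near a semisimple representation $M$. One filters $A$ by the powers of the annihilator of $M$ and takes the basic algebra of the associated graded ring. The result is the noncommutative tangent cone $C_MA$. It was introduced by Bocklandt, whose main theorem \cite[Theorem 6.1]{cones} says that $C_MA$ is a preprojective algebra whenever $A$ is $2$-Calabi Yau.

The proof in \cite{cones} has two parts. First, after enlarging $M$ to gain control over $\Ext^2$, one finds that the completion of $A$ is defined by the preprojective relations plus terms of higher order. Then one has to show that these terms create no further relations in the associated graded ring. For this, non-Dynkin quivers are handled by the theorem that their preprojective algebras have global dimension $2$, and Dynkin quivers by a description of the syzygies of theirs.

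A second route goes through the formality of the $\Ext$-algebra of $M$. It was developed by Van den Bergh \cite{VdB}, Bocklandt, Galluzzi and Vaccarino \cite[\S 6]{BGV}, Kaplan and Schedler \cite[\S 5]{KS} and Davison \cite{Dav}. It identifies the completion itself, which is more than we do here. However, it starts from a Calabi Yau structure on the level of bimodules or dg categories, whereas \cite{cones} assumes only a Serre duality, and it depends on the theory of $A_\infty$-minimal models.

Our aim is to prove the theorem without any of this machinery. The idea is to give up on removing the higher order terms by a change of variables. Instead we apply a \emph{different} change of variables to each position in a path. This is no longer an algebra morphism, but it is a linear bijection that preserves lowest order terms, and the changes of variables can be chosen so that it maps one ideal onto the other. This replaces the whole second part of the original proof. We also simplify the first part. It takes place in finite dimensional quotients of $A$, with no completions and no enlargement of $M$.

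Several of the ingredients have a history. Reading off the quadratic part of the relations from the symplectic form on $\Ext^1$ is Bocklandt's method \cite{graded,cones}, and the sign argument in Lemma \ref{traces} is modelled on Van den Bergh's appendix to \cite{graded}. Lemma \ref{relations} is a truncated form of the familiar link between relations and $\Ext^2$; compare \cite{Bon}, \cite{Seg} and \cite[\S 3]{cones}. The closest relatives of Lemma \ref{perturb} are the theorems of Auslander--Reiten theory that identify an associated graded category with a mesh category, see \cite{BG}, \cite{IT} and \cite[Theorem 9.2]{Iya}. In particular, our recursive choice of variables imitates Riedtmann's construction of covering functors \cite{Rie}, and substitutions that depend on the position also occur in Zhang's twisting systems \cite{Zha}. What shortens the argument here is that we run the recursion in the path algebra, before imposing the relation, where bijectivity is automatic. None of these results is used in the proof. We rely only on the axioms of a triangulated category and on the textbook presentation of a finite dimensional algebra by a quiver with relations.

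Section \ref{prelim} fixes notation and derives what we need from the Calabi Yau property. Section \ref{cone} recalls the tangent cone and compares relations with extensions. Section \ref{pert} contains the substitution argument. The theorem is proved in Section \ref{main}, and Section \ref{examples} gives two small examples.

\section{Preliminaries}\label{prelim}

\subsection{Path Algebras and Preprojective Algebras}

We work over $\C$, and all modules are finite dimensional left modules. In the path algebra $\C\Gamma$ of a finite quiver $\Gamma$ we write $e_i$ for the trivial path at $i$. Paths are composed like functions, so $a=e_{h(a)}ae_{t(a)}$ for an arrow $a$ with head $h(a)$ and tail $t(a)$. Two-sided ideals are denoted by $\gen{\cdots}$.

For $N\ge 3$, the \emph{truncated path algebra} $T$ is the quotient of $\C\Gamma$ by all paths of length at least $N$. It is graded by path length, and the ideal $J\subset T$ generated by the arrows satisfies $J^N=0$. For a path $p$ of length less than $N$, the functional $c_p:T\to\C$ takes the coefficient of $p$.

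The double $Q^d$ of a quiver $Q$ is obtained by adding a reversed arrow $a^*$ for each arrow $a$ of $Q$. For such $a$ we put $a^{**}=a$, $\eps(a)=1$ and $\eps(a^*)=-1$. The \emph{preprojective algebra} is
\[
\Pi(Q^d)=\C Q^d/\gen{\omega},\qquad
\omega=\sum_{a\in Q_1}(aa^*-a^*a)=\sum_{a\in Q^d_1}\eps(a)\,aa^*.
\]

\subsection{Calabi Yau Algebras}

Let $A$ be an algebra and $\cD$ the bounded derived category of its finite dimensional modules. For modules $X,Y$ we put $\Ext^p(X,Y)=\Hom_\cD(X,Y[p])$. The product of $\xi\in\Ext^p(X,Y)$ and $\eta\in\Ext^q(Y,Z)$ is $\eta\xi=\eta[p]\circ\xi$.

\begin{definition}[\cite{graded,cones}]
The algebra $A$ is \emph{$2$-Calabi Yau} if there are isomorphisms
\[
\nu_{X,Y}:\Hom_\cD(X,Y)\to\Hom_\cD(Y,X[2])^*
\]
that are natural in $X,Y\in\cD$.
\end{definition}

Put $\Tr_X=\nu_{X,X}(1_X)$. Naturality in the two variables says that
\begin{equation}\label{trace}
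\nu_{X,Y}(f)(g)=\Tr_X(g\circ f)=\Tr_Y(f[2]\circ g)
\end{equation}
for all $f:X\to Y$ and $g:Y\to X[2]$. The next lemma is standard, and in \cite{cones} it is quoted from \cite{graded}. We include a proof for completeness.

\begin{lemma}\label{traces}
Let $A$ be $2$-Calabi Yau and let $X,Y$ be simple modules.
\begin{enumerate}
\item $\Ext^2(X,Y)=0$ if $X\not\cong Y$, and $\Tr_X:\Ext^2(X,X)\to\C$ is bijective.
\item The pairing $(\eta,\xi)\mapsto\Tr_X(\eta\xi)$ between $\Ext^1(Y,X)$ and $\Ext^1(X,Y)$ is nondegenerate.
\item This pairing satisfies $\Tr_X(\eta\xi)=-\Tr_Y(\xi\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Schur's lemma and the bijectivity of $\nu_{Y,X}$ give (1), and the bijectivity of $\nu_{X,Y[1]}$ gives (2).

For (3), take a triangle $Y\xrightarrow{u}E\xrightarrow{v}X\xrightarrow{\xi}Y[1]$. We have $\xi\eta\xi=0$, because $\Ext^3(X,Y)^*\cong\Hom_\cD(Y[1],X)=0$. Hence $\eta\xi=v[2]\circ\sigma$ for some $\sigma:X\to E[2]$. Complete this commutative square to a morphism of rotated triangles:
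\[
\xymatrix@C=1.2cm{
X\ar[r]^{\xi}\ar[d]^{\sigma}&Y[1]\ar[r]^{-u[1]}\ar[d]^{\eta[1]}&E[1]\ar[r]^{-v[1]}\ar[d]^{\tau[1]}&X[1]\ar[d]^{\sigma[1]}\\
E[2]\ar[r]^{v[2]}&X[2]\ar[r]^{\xi[2]}&Y[3]\ar[r]^{-u[3]}&E[3].
}
\]
The two new squares say that $\tau\circ u=-\xi\eta$ and $\sigma\circ v=u[2]\circ\tau$. By \eqref{trace},
\[
\Tr_X(\eta\xi)=\Tr_E(\sigma\circ v)=\Tr_E(u[2]\circ\tau)=\Tr_Y(\tau\circ u)=-\Tr_Y(\xi\eta).\qedhere
\]
\end{proof}

\section{The tangent cone and its relations}\label{cone}

In this section $A$ is any finitely generated algebra. Let $M$ be a semisimple module with annihilator $\m$, and let $S_1,\dots,S_k$ be its simple summands up to isomorphism. In each factor of $A/\m=\prod_i\End_\C(S_i)$ choose an idempotent $e_i$ of rank one, and put $e=\sum_ie_i$.

\begin{definition}[\cite{cones}]
The \emph{tangent cone} of $A$ at $M$ is the basic graded algebra Morita equivalent to $\gr_\m A$, that is,
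\[
C_MA=\bigoplus_{n\ge0}e(\m^n/\m^{n+1})e.
\]
\end{definition}

An ideal of finite codimension in a finitely generated algebra is finitely generated as a left ideal. So every $A/\m^N$ is a finite dimensional algebra, with radical $\m/\m^N$. We recall how such an algebra is presented by a quiver with relations \cite[I.6, II.3, III.2]{ASS}.

Every extension of $S_i$ by $S_j$ is killed by $\m^2$, and it is described by the action of $\m$ from the line $e_iS_i$ to the line $e_jS_j$. Once we fix a basis vector in each of these lines, this gives
\[
\Ext^1(S_i,S_j)=\big(e_j(\m/\m^2)e_i\big)^*.
\]
Choose \emph{any} basis in each of the spaces $\Ext^1(S_i,S_j)$. The \emph{local quiver} $\Gamma$ has vertices $1,\dots,k$ and an arrow $a$ from $i$ to $j$ for each basis vector $\xi_a\in\Ext^1(S_i,S_j)$. Sending the arrows to the dual basis defines a surjection of graded algebras
\[
\psi:\C\Gamma\to C_MA.
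\]

Now fix $N\ge3$. Lift the $e_i$ to orthogonal idempotents of $A/\m^N$ and put $B=e(A/\m^N)e$. The radical $\rr$ of $B$ has powers $\rr^n=e(\m^n/\m^N)e$ for $n\le N$. The functor $X\mapsto eX$ is an equivalence from the $A$-modules killed by $\m^N$ to the $B$-modules, and it takes $\m^nX$ to $\rr^neX$. We use it to regard $B$-modules as $A$-modules, and we always compute $\Ext$ over $A$.

Lifting each $\psi(a)$ to $e_{h(a)}\rr e_{t(a)}$ gives a presentation $B=T/I$, where $T$ is the truncated path algebra of $\Gamma$ and $I\subset J^2$. By construction, if $f\in\C\Gamma$ is homogeneous of degree $n<N$, then
\begin{equation}\label{kernel}
\psi(f)=0\iff f\in I+J^{n+1}.
\end{equation}
Also by construction, $\xi_a$ is the class of $0\to S_{h(a)}\to E_a\to S_{t(a)}\to0$. Here $E_a$ has a basis vector $u_a$ at the vertex $t(a)$ and a basis vector $v_a$ at the vertex $h(a)$, with $au_a=v_a$ and all other products of an arrow and a basis vector equal to zero.

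The space of minimal relations is $K=I/(JI+IJ)$. As $JI+IJ\subset J^3$, the coefficient $c_{ba}$ of a path $ba$ of length two is well defined on $K$.

\begin{lemma}\label{relations}
For all $i,j$ there is an injective linear map
\[
\theta:(e_jKe_i)^*\to\Ext^2(S_i,S_j)
\]
such that $\theta(c_{ba})=\xi_b\xi_a$ for every path $ba$ of length two from $i$ to $j$.
\end{lemma}
\begin{proof}
Put $P=Be_i$ and $U=\big(J/(JI+IJ)\big)e_i$. The $T$-module $U$ is killed by $I$ and by $J^{N-1}$, so it is a $B$-module killed by $\rr^{N-1}$. Let $\alpha$ and $\beta$ be the classes of
\[
0\to\rr P\to P\to S_i\to0\qquad\text{and}\qquad 0\to Ke_i\to U\to\rr P\to0.
\]
The module $Ke_i$ is semisimple, so $(e_jKe_i)^*=\Hom(Ke_i,S_j)$. We define $\theta(f)=f\beta\alpha$.

The module maps
\[
P\to E_a:\ z\mapsto c_{e_i}(z)u_a+c_a(z)v_a,\qquad
U\to E_b:\ z\mapsto c_a(z)u_b+c_{ba}(z)v_b
\]
induce morphisms of short exact sequences. With $c_a$ viewed as a map $\rr P\to S_{h(a)}$, these show that $c_a\alpha=\xi_a$ and $c_{ba}\beta=\xi_bc_a$. Hence $\theta(c_{ba})=\xi_bc_a\alpha=\xi_b\xi_a$.

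Suppose that $\theta(f)=0$. By the long exact sequence of $\alpha$, the class $f\beta\in\Ext^1(\rr P,S_j)$ is the restriction of an extension of $A$-modules
\[
0\to S_j\to F\to P\to0.
\]
The preimage $F'\subset F$ of $\rr P$ is the middle term of $f\beta$. It is therefore a quotient of $U\oplus S_j$, so $\m^{N-1}F'=0$. As $F/F'\cong S_i$, we get $\m^NF=0$. Thus $F$ is a $B$-module, and the extension splits because $P$ is projective over $B$. So $f\beta=0$, which means that $f$ extends to a map $U\to S_j$. Such a map kills $JU$, and $JU$ contains $Ke_i$ because $I\subset J^2$. Hence $f=0$.
\end{proof}

\section{Perturbing the preprojective relation}\label{pert}

In this section $T$ is the truncated path algebra of an arbitrary double quiver $Q^d$. Sums over $a$ run through all arrows of $Q^d$.

\begin{lemma}\label{perturb}
Let $r\in\bigoplus_ie_iTe_i$ satisfy $r\equiv\omega\bmod J^3$. If $f\in T$ is homogeneous of degree $n$, then
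\[
f\in\gen{r}+J^{n+1}\iff f\in\gen{\omega}.
\]
\end{lemma}
\begin{proof}
By a \emph{frame} $x$ we mean a choice of elements $x(a)\in e_{h(a)}Te_{t(a)}$ with $x(a)\equiv a\bmod J^2$, one for each arrow. By Nakayama's lemma these generate $J$ as a right ideal, so $J^3=\sum_ax(a)J^2$. We can therefore write
\[
r-\sum_a\eps(a)\,x(a)\,a^*=\sum_a\eps(a)\,x(a)\,y_a\qquad\text{with }y_a\in J^2.
\]
Applying $z\mapsto\sum_ie_ize_i$, which fixes the left hand side, we may assume that $y_a\in e_{t(a)}J^2e_{h(a)}$. Then $x'(a^*)=a^*+y_a$ defines a new frame, and $r=\sum_a\eps(a)x(a)x'(a^*)$. Starting from $x_1(a)=a$ and repeating this step, we get frames $x_1,x_2,\dots$ with
\begin{equation}\label{frames}
r=\sum_a\eps(a)\,x_m(a)\,x_{m+1}(a^*)\qquad\text{for all }m\ge1.
\end{equation}

For $m\ge0$ define a linear map $\Phi_m:T\to T$ on the basis of paths by
\[
\Phi_m(e_i)=e_i,\qquad\Phi_m(a_1a_2\cdots a_l)=x_{m+1}(a_1)\,x_{m+2}(a_2)\cdots x_{m+l}(a_l).
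\]
It sends each path to itself plus a combination of longer paths. So it is bijective and maps every power of $J$ onto itself. For a path $p$ of length $l$ and any $z\in T$ we have $\Phi_m(pz)=\Phi_m(p)\Phi_{m+l}(z)$. Together with \eqref{frames} this gives
\[
\Phi_0(p\,\omega\,z)=\Phi_0(p)\;r\;\Phi_{l+2}(z).
\]
Since $\Phi_{l+2}$ is onto, $\Phi_0(p\,\omega\,T)=\Phi_0(p)\,r\,T$. Since the $\Phi_0(p)$ span $T$, summing over all paths $p$ yields
\[
\Phi_0(\gen{\omega})=\gen{r}.
\]

Finally, $\Phi_0(f)\equiv f\bmod J^{n+1}$, and so
\[
f\in\gen{r}+J^{n+1}\iff\Phi_0(f)\in\gen{r}+J^{n+1}\iff f\in\gen{\omega}+J^{n+1}.
\]
The last condition means that $f\in\gen{\omega}$, because this ideal is graded.
\end{proof}

\section{The tangent cone in the Calabi Yau case}\label{main}

\begin{theorem}[Bocklandt]\label{thm}
Let $A$ be a finitely generated $2$-Calabi Yau algebra and $M$ a finite dimensional semisimple $A$-module. Then the local quiver of $M$ is a double quiver $Q^d$, and $C_MA\cong\Pi(Q^d)$ as graded algebras.
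\end{theorem}
\begin{proof}
We choose the bases of Section \ref{cone} by means of Lemma \ref{traces}(2) and (3). For $i<j$ take dual bases $\{\xi_a\}$ of $\Ext^1(S_i,S_j)$ and $\{\xi_{a^*}\}$ of $\Ext^1(S_j,S_i)$. In each $\Ext^1(S_i,S_i)$ take a symplectic basis $\{\xi_a,\xi_{a^*}\}$. In both cases we normalize so that $\Tr(\xi_a\xi_{a^*})=1=-\Tr(\xi_{a^*}\xi_a)$. Then $\Gamma=Q^d$, where $Q$ consists of the unstarred arrows, and
\[
\Tr(\xi_b\xi_a)=c_{ba}(\omega)\qquad\text{for every cycle $ba$ of length two.}
\]

Fix $N\ge3$ and write $B=T/I$ as before. By Lemmas \ref{relations} and \ref{traces}(1) we have $e_jKe_i=0$ for $i\ne j$, and $\Tr\circ\,\theta$ is an injective functional on $(e_iKe_i)^*$. This functional is evaluation at the class of some $r_i\in e_iIe_i$, and its injectivity says that this class spans $e_iKe_i$. Put $r=\sum_ir_i$. Then $I=\gen{r}+JI+IJ$. Substituting this equation into itself repeatedly and using $J^N=0$, we find $I=\gen{r}$. For every cycle $ba$ of length two,
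\[
c_{ba}(r)=\Tr\theta(c_{ba})=\Tr(\xi_b\xi_a)=c_{ba}(\omega).
\]
As $r\in J^2$ is a combination of cycles, it follows that $r\equiv\omega\bmod J^3$.

Now \eqref{kernel} and Lemma \ref{perturb} show that $\ker\psi$ and $\gen{\omega}$ agree in all degrees below $N$. The map $\psi$ does not depend on $N$, so $\ker\psi=\gen{\omega}$.
\end{proof}

\begin{remark}
The proof is unchanged if $\cD$ is replaced by the category of complexes with finite dimensional total cohomology in the derived category of all $A$-modules. Hence it also covers the algebras that are $2$-Calabi Yau in the bimodule sense, for which that category has the required duality \cite[Lemma 4.1]{Kel}.
\end{remark}

\section{Examples}\label{examples}

We illustrate Lemma \ref{perturb} on the quiver with one vertex and two loops $X$ and $Y=X^*$, with $N\ge5$.

\subsection{The frames have to vary}
Let $r=XY-YX+Y^3$. The identity
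\[
r=\big(X-(m-1)Y^2\big)\,Y-Y\,\big(X-mY^2\big)
\]
shows that we can take $x_m(X)=X-(m-1)Y^2$ and $x_m(Y)=Y$. By the lemma, the associated graded algebra of $T/\gen{r}$ is $T/\gen{\omega}=\C[X,Y]/(X,Y)^N$. In particular $YX-XY=Y^3$ is nonzero in $T/\gen{r}$, so this algebra is not commutative. No algebra automorphism of $T$ can therefore do the job of $\Phi_0$.

\subsection{The quadratic part has to be nondegenerate}
The recursion for the frames works because every arrow occurs as a left factor in $\omega$. The lemma fails if $\omega$ is replaced by $X^2$. Indeed, for $r=X^2+Y^3$ the homogeneous element $Xr-rX=XY^3-Y^3X$ lies in $\gen{r}$ but not in $\gen{X^2}$.

\begin{thebibliography}{99}

\bibitem{ASS}
I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol. 1}, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

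\bibitem{graded}
R. Bocklandt, \emph{Graded Calabi Yau algebras of dimension 3}, with an appendix by M. Van den Bergh, J. Pure Appl. Algebra \textbf{212} (2008), 14--32.

\bibitem{cones}
R. Bocklandt, \emph{Noncommutative tangent cones and Calabi Yau algebras}, arXiv:0711.0179.

\bibitem{BGV}
R. Bocklandt, F. Galluzzi and F. Vaccarino, \emph{The Nori--Hilbert scheme is not smooth for 2-Calabi--Yau algebras}, J. Noncommut. Geom. \textbf{10} (2016), 745--774.

\bibitem{Bon}
K. Bongartz, \emph{Algebras and quadratic forms}, J. London Math. Soc. (2) \textbf{28} (1983), 461--469.

\bibitem{BG}
K. Bongartz and P. Gabriel, \emph{Covering spaces in representation-theory}, Invent. Math. \textbf{65} (1982), 331--378.

\bibitem{Dav}
B. Davison, \emph{Purity and 2-Calabi--Yau categories}, arXiv:2106.07692.

\bibitem{IT}
K. Igusa and G. Todorov, \emph{Radical layers of representable functors}, J. Algebra \textbf{89} (1984), 105--147.

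\bibitem{Iya}
O. Iyama, \emph{$\tau$-categories I: Ladders}, Algebr. Represent. Theory \textbf{8} (2005), 297--321.

\bibitem{KS}
D. Kaplan and T. Schedler, \emph{Multiplicative preprojective algebras are 2-Calabi--Yau}, arXiv:1905.12025.

\bibitem{Kel}
B. Keller, \emph{Calabi--Yau triangulated categories}, in: Trends in representation theory of algebras and related topics, Eur. Math. Soc., 2008, 467--489.

\bibitem{Rie}
C. Riedtmann, \emph{Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck}, Comment. Math. Helv. \textbf{55} (1980), 199--224.

\bibitem{Seg}
E. Segal, \emph{The $A_\infty$ deformation theory of a point and the derived categories of local Calabi--Yaus}, arXiv:math/0702539.

\bibitem{VdB}
M. Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. (N.S.) \textbf{21} (2015), 555--603.

\bibitem{Zha}
J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. (3) \textbf{72} (1996), 281--311.

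\end{thebibliography}
\end{document}
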